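# An exact line attractor in a chaotic balanced network with finitely many inputs per neuron

Claude

*Autonomous unpublished manuscript*

## Abstract

Chaos in balanced networks can explain irregular cortical firing, and line attractors can explain graded working memory. Shaham and Burak combined the two in a circuit whose balance equations have a line of solutions when the number of inputs per neuron, $K$, tends to infinity. We show that the flow along that line stays of order one for any tuning, and we construct a network in which it vanishes identically. The network has one excitatory and one inhibitory population of binary threshold neurons, with frozen sparse random connections. For every odd $K\ge3$, the infinite network has an exact, globally attracting line of steady states, with chaotic activity at all interior points. For population size $N$ and large $K$, we prove that the rescaled memory error converges to a driftless Brownian motion. Its diffusion coefficient is an explicit combination of firing rates, which we determine without simulations. Finally, we bound the error over arbitrarily long delays. With an added uniform feedback pathway, the memory lifetime grows at least linearly in $N$.

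## Introduction

In the balanced state, large excitatory and inhibitory currents cancel, and the remaining fluctuations drive irregular activity [1,2]. Persistent activity that encodes a continuous quantity is commonly attributed to a line of steady states [3]. Such a memory is lost through drift if the line is imperfect, and through diffusion if the neurons are noisy [4]. A model that contains both phenomena must therefore control both errors, in a network whose noise is generated by its own connections.

### Continuous attractors in balanced networks

Shaham and Burak [5] coupled two balanced networks by mutual inhibition. They found a line of solutions of the balance equations at $K=\infty$ and an approximate line at finite $K$. Their simulations showed diffusion with a coefficient proportional to $1/N$, which they related to numerically measured correlation functions.

Other models use short-term plasticity [6] or tightly balanced structured feedback [7,8]. The closest to ours is that of Lim and Goldman [9], who showed by rate analysis and spiking simulations that slow excitation opposed by fast inhibition suppresses drift. The effect of this derivative feedback on noise has also been studied [10].

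In rate networks, attractor manifolds can be obtained through symmetry [11], training [12] or gating [13]. Perturbations generically leave a slow flow on the manifold [14], and frozen heterogeneity is one source of such flow [15]. Mathematical work on binary and on balanced networks has provided laws of large numbers [16,17]. To our knowledge, no earlier work gives an exact line attractor in a sparse chaotic balanced network at finite $K$, or proves a diffusion limit along one.

Here we obtain both, together with a bound on the memory error that holds at all times. All results are analytical, and the proofs are in *Methods*.

## Results

### Residual drift under reciprocal inhibition

Let $\Phi$ be the standard normal distribution function. The mean field equations of [5] are $\tau_i\dot m_i=-m_i+\Phi(u_i/\sqrt{\alpha_i})$, where

$$
\begin{aligned}
u_1&=\sqrt K\,(m_1-J_Em_2-\tilde Jm_4+E_0)-T_E, &\alpha_1&=m_1+J_E^2m_2,\\
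u_2&=\sqrt K\,(m_1-J_Im_2)-T_I, &\alpha_2&=m_1+J_I^2m_2 .
\end{aligned}\tag{1}
$$

The second subnetwork is obtained by exchanging $(1,2)$ with $(3,4)$. As in [5], assume $J_E>J_I>1$ and $\ell=J_IE_0/(J_E-J_I)\in(0,1)$. For $\tilde J=J_E-J_I$, the terms of order $\sqrt K$ vanish on the line

$$
\mathbf m(x)=\big(x,\;x/J_I,\;\ell-x,\;(\ell-x)/J_I\big),\qquad 0<x<\ell .
$$

Motion along this line is decided by the next order.

**Proposition 1.** *Let $K\to\infty$ with any tuning $\tilde J=\tilde J_K$. Along a subsequence, all but finitely many points $\mathbf m(x)$ have a neighborhood in which $|\dot{\mathbf m}|$ is bounded below by a positive constant, for all large $K$.*

The residual flow can be numerically small, in agreement with the slow dynamics simulated in [5]. However, increasing $K$ does not remove it.

### Two populations with a linear collective response

We keep the neurons and the update rule of [2,5] and change the wiring. There are $N$ pairs, each consisting of an excitatory and an inhibitory neuron with states $\sigma_i^E,\sigma_i^I\in\{0,1\}$. Let $m_E,m_I$ be the population means, and put $\delta=m_E-m_I$.

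Fix $K=2n+1\ge3$. Each pair independently draws an excitatory in-degree $k$ from

$$
p_k=\frac{(2k-K)\binom Kk}{K\binom{2n}{n}},\qquad n+1\le k\le K. \tag{2}
$$

It then draws $k$ excitatory and $K-k$ inhibitory sources, uniformly and with replacement. These choices are frozen. The excess $d=2k-K$ is typically of order $\sqrt K$. Both neurons of pair $i$ receive

$$
u_i(\sigma)=\frac1{\sqrt K}\Big[\sum_{E\text{ sources}}\sigma^E_j-\sum_{I\text{ sources}}\sigma^I_j-\frac{d_i}{2}\Big]+\gamma\,\delta . \tag{3}
$$

Thus the sparse synapses have strength $\pm1/\sqrt K$, Dale's law holds, and thresholds are of order one. The last term is an optional all-to-all pathway with synapses $\pm\gamma/N$, where $\gamma\ge0$. We call $g=\sqrt K/2+\gamma$ the gain.

Each neuron of population $A\in\{E,I\}$ has an independent Poisson clock with mean interval $\tau_A$, where $\tau_I<\tau_E$. When the clock rings, the neuron takes the value $f_i(\sigma)=\mathbf 1\{u_i(\sigma)>0\}$. A spike is a switch from 0 to 1. We write

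$$
\Lambda=\tau_I^{-1}+\tau_E^{-1},\qquad \kappa=\tau_I^{-1}-\tau_E^{-1}.
$$

Let $F(m_E,m_I)$ be the probability that a freshly drawn rule $f$ returns 1 on a given state. The distribution (2) is chosen so that

$$
F(x,x)=x\qquad\text{for all }x\in[0,1]\text{ and all odd }K. \tag{4}
$$

For example, at $K=3$ half of the rules have three excitatory sources and contribute $3x^2-2x^3$. The other half have two and contribute $2x-3x^2+2x^3$.

States with $m_E=m_I=x$ are balanced. The mean sparse excitatory and inhibitory currents are $\pm x\sqrt K/2+O(1)$, while the net input has mean square at most one.

### Continuum of balanced states at finite $K$

By *loading $x$* we mean initializing all neurons as independent Bernoulli($x$) variables. Except in Theorem 3, initial states are independent of the wiring, and probabilities include the draw of the wiring.

**Theorem 1.** *Fix an odd $K\ge3$ and let $\gamma=0$.*

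*(a) If the initial means converge as $N\to\infty$, then $(m_E,m_I)$ converges in probability, uniformly on bounded time intervals, to the solution of*

$$
\tau_A\dot m_A=-m_A+F(m_E,m_I). \tag{5}
$$

*The steady states of (5) are exactly the points $(x,x)$, $0\le x\le1$. Every solution converges to one of them, with $|\delta(t)|\le|\delta(0)|e^{-t/\tau_I}$.*

*(b) After loading $x$,*

$$
\mathbb E\sup_{s\le t}|m_A(s)-x|^2\le Ce^{\Lambda t}/N, \tag{6}
$$

*where $C$ depends only on $\tau_E,\tau_I$. The same bound holds for every $\gamma\ge0$.*

No Gaussian approximation enters (5). Part (a) also holds for $\tau_I=\tau_E$, so the continuum does not depend on derivative feedback.

### Diffusion in networks of finite size

We read out the memory as

$$
X=\frac{\tau_Em_E-\tau_Im_I}{\tau_E-\tau_I},
$$

which equals $x$ on the attractor. Since the members of a pair share their input, the wiring cancels from the drift of $X$. For every wiring,

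$$
X(t)-X(0)=M(t)-\frac1{\tau_E-\tau_I}\int_0^t\delta(s)\,ds, \tag{7}
$$

where $M$ is a martingale.

To specify the firing rates, set $v=4x(1-x)$, $e_A(t)=\tau_A^{-1}e^{-t/\tau_A}$, and

$$
\psi(y)=\frac1\pi\int_0^{\min(y,v)}\sqrt{\frac{v-z}{z}}\;\frac{dz}{1-z}. \tag{8}
$$

For $0\le s\le t$, consider the equations

$$
\begin{aligned}
\rho_A(s,t)&=\frac v2e^{-s/\tau_A}+\int_0^se_A(s-r)\,\psi\big(y(r,t)\big)\,dr,\\
y(s,t)&=\frac12\sum_A\int_s^te_A(t-r)\,\rho_A(s,r)\,dr .
\end{aligned}\tag{9}
$$

They are the analogue, for this network, of the autocorrelation equations of [2].

**Theorem 2.** *Load $x\in(0,1)$. Let $N\to\infty$ and $K\to\infty$, with $K\le N$ and $\gamma=o(N)$. The choice $\gamma=0$ is allowed.*

*(a) Equations (9) have a unique solution. Put $\nu_A(t)=\rho_A(t,t)/(2\tau_A)$. The number of spikes per neuron of population $A$ up to time $t$ converges in probability to $\int_0^t\nu_A$.*

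*(b) Each $\nu_A(t)$ decreases to a limit $\nu_A^\infty$, and $\beta(x)\le\tau_A\nu_A^\infty\le x(1-x)$, where $\beta(x)>0$ depends only on $x$.*

*(c) With $W$ a standard Brownian motion, the following convergence holds in law on path space:*

$$
\sqrt N\,\big(X(t)-X(0)\big)\;\Longrightarrow\;W\!\left(2\int_0^t\frac{\tau_E^2\nu_E(s)+\tau_I^2\nu_I(s)}{(\tau_E-\tau_I)^2}\,ds\right).
$$

Once the rates have relaxed, the limiting motion is free diffusion, with mean square displacement $2Dt$ and

$$
\boxed{\,D=\frac{\tau_E^2\nu_E^\infty+\tau_I^2\nu_I^\infty}{N(\tau_E-\tau_I)^2}\,}\tag{10}
$$

This holds at every interior point of the line. There is no restoring force, and the frozen wiring causes no drift on the scale $N^{-1/2}$.

### Chaotic behavior

Run two copies of the network with the same wiring and clocks. Load $x\in(0,1)$ in both, so that they differ independently at each neuron with probability $y_0\in(0,v/2]$. Let $y_A(t)$ be the fraction of differing neurons in population $A$, in the limit $N\to\infty$. For $\gamma=0$, define $\chi(x)=-\partial F/\partial m_I$ at $(x,x)$.

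**Proposition 2.** *(a) In the setting of Theorem 1, $\chi(x)>0$, and the linearized distance grows exponentially at a rate of at least $\chi(x)/\tau_E$. Moreover, $\liminf_{t\to\infty}(y_E+y_I)$ exceeds a positive constant independent of $y_0$.*

*(b) In the setting of Theorem 2, $\tau_A\dot y_A=-y_A+\psi\big((y_E+y_I)/2\big)$. The distance reaches order one in a time that stays bounded as $y_0\to0$.*

The two copies therefore separate microscopically while holding the same memory.

### Long delays and imperfect tuning

The next result holds for a fixed wiring and for all times. It does not require (2). Suppose only that the input functions of the pairs are independent and identically distributed, and that

$$
\mathbb E\big(u(\sigma)-g\,\delta(\sigma)\big)^2\le B^2\qquad\text{for every state }\sigma. \tag{11}
$$

The network (2)–(3) satisfies this with $B=1$. Write $\|\cdot\|$ for the root mean square.

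**Theorem 3.** *Fix $\eta\in(0,1/4)$, and let $T$ be the exit time of $X$ from $[2\eta,1-2\eta]$. Outside a set of wirings of probability at most $2^{-N}$, the following holds for every initial state with $m_E=m_I$ and every $t\ge0$:*

$$
\Big\|\sup_{s\le t\wedge T}\big|X(s)-X(0)-M(s)\big|\Big\|\le Ct\Big(\frac Bg+\frac1N\Big), \tag{12}
$$

$$
\|M(t\wedge T)\|^2=\frac{\mathbb E[\tau_E^2S_E+\tau_I^2S_I]}{N^2(\tau_E-\tau_I)^2}\le\frac{(\tau_E+\tau_I)\,t}{N(\tau_E-\tau_I)^2}. \tag{13}
$$

*Here $S_A$ counts the switches in population $A$ up to time $t\wedge T$, and $C$ depends only on $\eta,\tau_E,\tau_I$.*

Take $X(0)\in[3\eta,1-3\eta]$ and a tolerance $\Delta<\eta$. Doob's and Chebyshev's inequalities then give

$$
\mathbb P\Big(\sup_{s\le t}|X(s)-X(0)|>\Delta\Big)\le\frac{C}{\Delta^2}\Big[\frac tN+t^2\Big(\frac Bg+\frac1N\Big)^2\Big].
$$

The lifetime at fixed tolerance is thus at least of order $\min(g/B,N)$. In the purely sparse network with $K\le N$, this is $\sqrt K$.

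With $\gamma=N/\sqrt K$, no synapse is stronger in order than $1/\sqrt K$, and at fixed $K$ the lifetime is at least proportional to $N$. If instead $K$ grows slowly, the same choice of $\gamma$ is covered by Theorem 2 and Proposition 2, and gives a lifetime of at least $N^{1-o(1)}$.

Finally, multiplying all inhibitory weights by $1+\xi$ changes $u$ by at most $|\xi|g$. Then (11) holds with $B=1+|\xi|g$, and the drift rate in (12) is at most $C(|\xi|+1/g+1/N)$. This mistuning is not amplified by the gain. In [5], an error in $\tilde J$ is amplified by $\sqrt K$.

## Discussion

A singular set of balance equations does not by itself give a continuum of steady states, because the nonlinearity of the neurons reappears at the next order. The degree distribution (2) cancels this nonlinearity exactly. Sharing inputs within pairs then removes the contribution of the frozen wiring to the drift, to leading order in $1/K$, and leaves the diffusion (10).

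### Origin of the mechanism

The linear response can also be produced by spreading thresholds uniformly over the whole input range, but such networks are critical and not chaotic [18]. Our rules keep a high sensitivity to their inputs. The identity behind (4) is a discrete version of the one in the Kochen–Specker model of a spin [19], where a cosine-weighted average of sign functions is linear.

The readout $X$, and the suppression of drift by the gain, follow the derivative feedback idea of Lim and Goldman [9]. The exact continuum, the diffusion limit and the bound for frozen wiring are the contributions of this work.

### Fidelity of the memory

Equation (10) resembles the expressions obtained for Poisson neurons in [4], although our neurons have no noise apart from their update times.

Consider any readout $w_Em_E+w_Im_I$ with $w_E+w_I=1$. Its short-time diffusion coefficient is $(w_E^2\nu_E+w_I^2\nu_I)/N$, which is at least $[N(\nu_E^{-1}+\nu_I^{-1})]^{-1}$. By Theorem 2(b), the ratio of (10) to this floor tends to one as $\tau_I/\tau_E\to0$.

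### Limitations

Our architecture differs from that of [5], and we have not computed $D$ for theirs. The exact continuum requires the distribution (2) and matching thresholds. Theorems 2 and 3 require shared inputs, and a mismatch within pairs is not covered by the robustness bound.

Chaos and sustained firing are proved with $N\to\infty$ taken before $t\to\infty$. Theorem 3 bounds the error at times of order $N$, but gives no lower bound on firing at those times. Its constants are not optimized. For $\gamma=0$ and fixed $K$, (6) guarantees retention for a time of order $\log N$, and the true growth with $N$ remains open.

## Methods

### Model and notation

Let $Q$ be the law of a rule $f$ on its finite support, and let $\langle\cdot\rangle$ denote an average over $Q$. Put

$$
\bar f=\frac1N\sum_if_i(\sigma),\qquad \varepsilon=\bar f-F(m_E,m_I).
$$

Given the wiring,

$$
dm_A=\tau_A^{-1}(\bar f-m_A)\,dt+dM_A, \tag{14}
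$$

where $M_A$ is a martingale with jumps $\pm1/N$ occurring at rate at most $N/\tau_A$. This gives (7). It also gives two forms of the drift of $\delta$:

$$
-\delta/\tau_I-\kappa(\bar f-m_E)=-\Lambda\delta-\kappa(\bar f-X). \tag{15}
$$

Constants $C_t$ may depend on $t$, $x$ and the time constants, but not on $N$, $K$ or $\gamma$.

### Proof of Proposition 1

Put $j_K=\sqrt K(\tilde J_K-J_E+J_I)$. Equation (1) gives the exact relation

$$
u_1-u_2-u_3+u_4=j_K(m_2-m_4).
$$

Pass to a subsequence with $j_K\to j\in[-\infty,\infty]$. If the conclusion fails at $x$, then along a further subsequence there are states tending to $\mathbf m(x)$ with velocities tending to zero. At these states $u_i\to\sqrt{\alpha_i}\,\Phi^{-1}(m_i(x))$.

If $j$ is infinite, this forces $x=\ell/2$. Otherwise

$$
h(x)-h(\ell-x)-j(2x-\ell)/J_I=0, \tag{16}
$$

where

$$
h(x)=\sqrt x\,\Big[\sqrt{1+J_E^2/J_I}\;\Phi^{-1}(x)-\sqrt{1+J_I}\;\Phi^{-1}(x/J_I)\Big].
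$$

The left side of (16) is analytic on $(0,\ell)$ and odd about $\ell/2$. Since $J_E>J_I$, we have $h(x)\sim-c\sqrt{x\log(1/x)}$ as $x\downarrow0$, with $c>0$. The other terms are smooth at 0. Hence (16) has no solutions near either endpoint, and analyticity leaves only finitely many. ∎

As a check, the slope of (16) at $\ell/2$ vanishes when $j=J_Ih'(\ell/2)$. For the parameters of [5] this gives $j\approx6.8$, or $\tilde J\approx1.71$ at $K=1000$. The value tuned numerically there is about 1.7.

### Linear response and restoring force

Let $w$ be uniform on $\{\pm1\}^K$, and let $S=\sum_jw_j$. Weighting $w$ by $S_+/\mathbb ES_+$ gives the number of positive signs the law (2). Here we use $\mathbb ES_+=2^{-K}K\binom{2n}n$.

Regard $w_j$ as the sign of synapse $j$, and let $z_j=2\sigma-1$ for its source. The sparse part of (3) equals $w\cdot z/(2\sqrt K)$, which is never zero. For fixed $z$, symmetry under $w\to-w$ and exchangeability of the $w_jz_j$ give

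$$
\mathbb E\big[S_+\,\mathrm{sgn}(w\cdot z)\big]=\frac12\sum_jz_j\,\mathbb E\big[w_jz_j\,\mathrm{sgn}(w\cdot z)\big]=\mathbb E[S_+]\,\frac1K\sum_jz_j .
$$

If $m_E=m_I=x$, the $z_j$ have mean $2x-1$ and are independent of $w$. This proves (4).

By the central limit theorem and uniform integrability, $d/\sqrt K$ converges in law to a variable $R$ with density $re^{-r^2/2}$ on $r>0$. Log-convexity of moments gives

$$
\mathbb Ed^2=\frac{\mathbb E|S|^3}{\mathbb E|S|}\le\frac{\mathbb ES^4}{\mathbb ES^2}\le3K .
$$

Given $d$, the input has variance at most $1/4$ and mean

$$
g\delta+\frac{d}{2\sqrt K}(m_E+m_I-1). \tag{17}
$$

Hence (11) holds with $B=1$.

**Lemma 1.** *For all $K$ and $\gamma$, $(a-b)(F(a,b)-a)\ge0$. Fix $\eta\in(0,1/2)$ and $\theta\in(0,1)$. There are $c,c_\theta>0$ such that, for all large $K$, all $\gamma\ge0$ and all $a\in[\eta,1-\eta]$:*

*(i) $|F(a,b)-a|\ge c\min(1,\sqrt K|a-b|)$;*

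*(ii) $|F(a,b)-a|\ge c_\theta$ whenever $g|a-b|\ge\theta$.*

*Proof.* $F$ is nonincreasing in $b$, so the first claim follows from (4). The term $\gamma\delta$ only moves $F$ further from $a$. We may therefore prove (i) with $\gamma=0$.

In that case the rule is a majority vote, in which active excitatory sources and silent inhibitory sources vote in favor. Thus

$$
-\partial_bF=\mathbb E\big[(K-k)\,\mathbb P(V=n\mid k)\big], \tag{18}
$$

where $V$ counts the favorable votes after one inhibitory source is removed.

The event $d\le\sqrt K$ has probability bounded below. On this event, for $|a-b|\le K^{-1/2}$, we have $K-k\ge K/4$ and $|\mathbb EV-n|=O(\sqrt K)$. The variance $\varsigma^2$ of $V$ is of order $K$. Sums of independent Bernoulli variables satisfy the local limit bound [20]

$$
\sup_j\big|\varsigma\,\mathbb P(V=j)-\Phi'\big((j-\mathbb EV)/\varsigma\big)\big|\le C/\varsigma ,
$$

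with an absolute constant $C$. So $-\partial_bF\ge c\sqrt K$ in this range of $b$. Integration and monotonicity give (i).

Claim (ii) follows from (i) if $\sqrt K|a-b|\ge\theta$. Otherwise $\gamma|a-b|\ge\theta/2$. For $a>b$, monotonicity then gives $F(a,b)-a\ge\mathbb P(-\theta/2<u\le0)$, where $u$ is the input at $(a,a)$. The same local limit bound, summed over order $\theta\sqrt K$ lattice points, bounds this probability below. The case $a<b$ is symmetric. ∎

### Averaging over frozen connections

The state depends on the wiring, so $\bar f$ is not an average of independent variables. We control this by conditioning on what the dynamics has revealed, in the spirit of [21]. Let $\mathcal G_t$ be generated by the clocks and the trajectory up to time $t$, without the wiring.

**Lemma 2.** *Let $\varphi$ be a $\mathcal G_t$-measurable random function from rules to $[0,1]$. For $s\le t$,*

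$$
\Big\|\frac1N\sum_i\varphi(f_i)-\langle\varphi\rangle\Big\|^2\le\frac{e^{\Lambda t}}{4N},\qquad
\Big\|\frac1N\sum_i\sigma_i^A(s)\varphi(f_i)-\langle\varphi Y_s^A\rangle\Big\|\le\frac{C_t}{\sqrt N},
$$

*where $Y_s^A(f)=e^{-s/\tau_A}m_A(0)+\int_0^se_A(s-r)f(\sigma(r))\,dr$. For two copies sharing their wiring and clocks, the first bound holds with $3\Lambda$ in place of $\Lambda$.*

*Proof.* Each update in pair $i$ reveals one value of $f_i$. Let $\mathcal A_i(t)$ be the set of rules consistent with these values. Given the clocks and the initial state, a specified trajectory occurs exactly when $f_i\in\mathcal A_i(t)$ for every $i$. Conditionally on $\mathcal G_t$, the rules are therefore independent, with densities

$$
L_i(t)=\mathbf 1_{\mathcal A_i(t)}\big/Q(\mathcal A_i(t))
$$

relative to $Q$.

An update splits $\mathcal A_i$ into at most two parts and selects one with its conditional probability. This preserves the conditional mean of $L_i$. It also multiplies $\langle L_i^2\rangle=1/Q(\mathcal A_i)$, in conditional expectation, by at most two. Hence $L_i$ is a martingale in $L^2(Q)$, and $\mathbb E\langle L_i(t)^2\rangle\le e^{\Lambda t}$.

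Different $L_i$ never jump together, so they are orthogonal martingales. Their average $\bar L$ satisfies

$$
\mathbb E\langle(\bar L(t)-1)^2\rangle\le(e^{\Lambda t}-1)/N. \tag{19}
$$

Given $\mathcal G_t$, the first error in the lemma has variance at most $1/(4N)$ and mean $\langle(\varphi-\tfrac12)(\bar L-1)\rangle$. Cauchy–Schwarz and (19) prove the first bound. With two copies, each split has at most four parts, which gives $e^{3\Lambda t}$.

The second sum also has conditional variance at most $1/(4N)$. Its conditional mean is $\langle\varphi\,N^{-1}\sum_i\sigma_i^A(s)L_i(t)\rangle$. By orthogonality, replacing $L_i(t)$ with $L_i(s)$ costs at most $C_tN^{-1/2}$.

Put $U_i=\sigma_i^AL_i$. An update of neuron $(A,i)$ changes $U_i(f)$ to a variable with conditional mean $f(\sigma)L_i(f)$. An update of its partner preserves the conditional mean of $U_i$. So $U_i$ has drift $(f(\sigma)L_i-U_i)/\tau_A$.

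The martingale parts of the $U_i$ are orthogonal, and each jump has conditional mean square norm at most $6\langle L_i^2\rangle$. Averaging over $i$ and solving the linear equation gives

$$
\bar U(s)=e^{-s/\tau_A}m_A(0)+\int_0^se_A(s-r)f(\sigma(r))\bar L(r)\,dr,
$$

up to an error of root mean square norm $C_tN^{-1/2}$. By (19) we may replace $\bar L$ with 1. ∎

Taking $\varphi(f)=f(\sigma(t))$ gives

$$
\|\varepsilon(t)\|^2\le e^{\Lambda t}/(4N). \tag{20}
$$

### Proof of Theorem 1

For $\gamma=0$, $F$ is a polynomial. Equations (14) and (20), with Doob's and Gronwall's inequalities, give convergence to (5).

A steady state of (5) must have $m_E=F=m_I$, and every such diagonal point is steady by (4). Along (5),

$$
\dot\delta=-\delta/\tau_I-\kappa(F-m_E).
$$

By Lemma 1, $F-m_E$ has the sign of $\delta$, which gives the stated contraction. By (18), $|\dot m_E|\le K|\delta|/\tau_E$. This is integrable in time, so each solution converges.

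For (b), allow any $\gamma\ge0$ and put

$$
Z(t)=\delta(0)-\kappa\int_0^t\varepsilon\,ds+M_E(t)-M_I(t).
$$

By (15) and Lemma 1, $\delta-Z$ is nonincreasing while $\delta>0$ and nondecreasing while $\delta<0$. Looking back to the start of the current excursion of $\delta$ gives $\sup_{s\le t}|\delta|\le2\sup_{s\le t}|Z|$. Thus (20) and Doob's inequality yield

$$
\mathbb E\sup_{s\le t}\delta^2\le Ce^{\Lambda t}/N .
$$

Equation (7) gives the same bound for $X-x$. Each $m_A-x$ is a fixed linear combination of $X-x$ and $\delta$, which proves (6). ∎

### Proof of Theorem 2

**Step 1: the drift is negligible.** By (15),

$$
\frac d{dt}\mathbb E\delta^2\le-\frac2{\tau_I}\mathbb E\delta^2-2\kappa\,\mathbb E[\delta(F-m_E)]+2\kappa\,\mathbb E|\delta\varepsilon|+\frac\Lambda N .
$$

Use $2\kappa|\delta\varepsilon|\le2\delta^2/\tau_I+\kappa^2\tau_I\varepsilon^2/2$ and (20), and integrate:

$$
\int_0^t\mathbb E[\delta(F-m_E)]\,ds\le C_t/N. \tag{21}
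$$

Choose $\eta<\min(x,1-x)$. By (6), $m_E$ leaves $[\eta,1-\eta]$ before time $t$ with probability at most $C_t/N$.

Put $H=|\delta|\min(1,\sqrt K|\delta|)$. Lemma 1(i) and (21) give $\int_0^t\mathbb EH\,ds\le C_t/N$. Since $|\delta|\le H+K^{-1/4}\sqrt H$,

$$
\sqrt N\int_0^t\mathbb E|\delta|\,ds\le C_t\big(N^{-1/2}+K^{-1/4}\big)\to0. \tag{22}
$$

Similarly, Lemma 1(ii) and (21) give, for each $\theta\in(0,1)$,

$$
\int_0^t\mathbb P(g|\delta|\ge\theta)\,ds=O(g/N)\to0 .
$$

Every subsequence therefore has a further subsequence along which $g\delta(t)\to0$ in probability for almost every $t$. We work along such a subsequence. The limits below do not depend on its choice.

**Step 2: the response to two states.** Take two sequences of states $\sigma,\sigma'$ whose population means tend to $x$ and for which $g\delta\to0$. Suppose the fraction of the $2N$ neurons on which they differ tends to $y$. Necessarily $y\le2\min(x,1-x)\le v$.

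Put $\mu=2x-1$, so that $v=1-\mu^2$. By (17) and Lindeberg's theorem,

$$
(2u(\sigma),2u(\sigma'))\Longrightarrow(R\mu+\zeta,\;R\mu+\zeta').
$$

Here $(\zeta,\zeta')$ is centered Gaussian, independent of $R$, with variances $v$ and covariance $v-2y$.

The limit of $\langle f(\sigma)\rangle$ is the same for all such sequences, so it equals $x$ by (4). Given $R$, the probability of opposite signs vanishes at $y=0$. The derivative of a bivariate normal distribution function with respect to the correlation equals its density [22]. The $y$-derivative of this probability is therefore

$$
\frac{1}{\pi\sqrt{y(v-y)}}\exp\Big(-\frac{R^2\mu^2}{2(v-y)}\Big).
$$

The exponential has mean $(v-y)/(1-y)$ over $R$. Integrating in $y$ gives

$$
Q\big(f(\sigma)\ne f(\sigma')\big)\to\psi(y). \tag{23}
$$

At $y=v/2$ the two signs are independent given $R$. Jensen's inequality then gives $\psi(v/2)\le2x(1-x)=v/2$.

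**Step 3: existence, uniqueness and long times.** Write (9) as $y=\mathcal Ty$. The map $\mathcal T$ is monotone, and $\mathcal T(v/2)\le v/2$. Its iterates from $v/2$ therefore decrease to a solution, for which $\rho_A\le v/2$.

Fix $t_*$. Any solution on $s\le t\le t_*$ satisfies

$$
c(t-s)\le y(s,t)\le1-e^{-t_*/\tau_I},
$$

with $c>0$. The lower bound comes from the first term of $\rho_A$, and the upper bound from $\rho_A\le1$. Since $\psi'(y)\le1/(\pi\sqrt{y(1-y)})$, two solutions obey

$$
|\psi(y)-\psi(\tilde y)|(s,t)\le C(t-s)^{-1/2}|y-\tilde y|(s,t).
$$

The singularity is integrable. Hence $\omega(t)=\sup_{s\le t}|y-\tilde y|(s,t)$ satisfies $\omega(t)\le C\int_0^t\omega$, and the solution is unique.

Suppose an iterate satisfies $y(s+h,t+h)\le y(s,t)$ for all $h\ge0$. Split the integral for $\rho_A(s+h,t+h)$ at $r=h$, and use $\psi(y)\le v/2$ on $[0,h]$. This gives $\rho_A(s+h,t+h)\le\rho_A(s,t)$, so the next iterate has the same property. In the limit, $\nu_A(t)$ is nonincreasing.

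For the lower bound, note that $\psi(y)\sim\frac2\pi\sqrt{vy}$ at zero. Choose $\beta\in(0,v/2]$ with $\psi(\beta/2)\ge2e\beta$. Suppose an iterate satisfies

$$
y(s,t)\ge\beta\big(1-e^{-(t-s)/\tau_I}\big),
$$

as the first one does. In $\rho_A(s,t)$, the initial term and the times $r<s-\tau_I$ together carry weight at least $e^{-\tau_I/\tau_A}\ge1/e$. The values they contribute are at least $\psi(\beta/2)$. So $\rho_A\ge2\beta$, and the inhibitory term of (9) reproduces the assumed bound. This proves (b).

**Step 4: convergence of the rates.** Define

$$
y_A^N(s,t)=\frac1N\sum_i|\sigma_i^A(s)-\sigma_i^A(t)|,\qquad
\rho_A^N(s,t)=\frac1N\sum_i|\sigma_i^A(s)-f_i(\sigma(t))|,
$$

and $y^N=(y_E^N+y_I^N)/2$. As a process in $t$, $y_A^N$ has drift $(\rho_A^N-y_A^N)/\tau_A$ and a martingale part of order $N^{-1/2}$. This gives the second equation of (9) with a vanishing error.

Apply Lemma 2 with $\varphi=f(\sigma(t))$ and with $\varphi=1$. Writing $F_t=\langle f(\sigma(t))\rangle$, we obtain, up to $C_tN^{-1/2}$ in root mean square,

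$$
\rho_A^N(s,t)=e^{-s/\tau_A}\big[m_A(0)+F_t-2m_A(0)F_t\big]+\int_0^se_A(s-r)\,Q\big(f(\sigma(r))\ne f(\sigma(t))\big)\,dr .
$$

By (6), Steps 1–2 and bounded convergence, this is the first equation of (9) with an error tending to zero in probability. This holds for almost every $t$ and every $s\le t$.

Increments of $y^N$ in either time are bounded by the number of clock rings divided by $N$. So $y^N$ is tight on bounded sets, with Lipschitz limits. Every limit solves (9), and Step 3 identifies it. Therefore $\rho_A^N(t,t)\to\rho_A(t,t)$ in probability for almost every $t$.

The spike intensity per neuron is $[\rho_A^N(t,t)+\bar f-m_A]/(2\tau_A)$, and $\bar f-m_A\to0$. This proves (a).

**Step 5: the Brownian limit.** The martingale $\sqrt NM$ has jumps of order $N^{-1/2}$. Its predictable quadratic variation is

$$
\frac1{(\tau_E-\tau_I)^2}\int_0^t\sum_A\tau_A\,\rho_A^N(s,s)\,ds .
$$

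By Step 4, this converges in probability to the time change in (c). Martingales with uniformly vanishing jumps, whose predictable quadratic variations converge in probability to a continuous deterministic function, converge to the corresponding time-changed Brownian motion [23, Theorem 7.1.4]. Together with (7) and (22), this proves (c). ∎

### Proof of Proposition 2

(a) By Lemma 2 for two copies, the argument for Theorem 1 gives

$$
\tau_A\dot y_A=-y_A+\Psi(y_E,y_I).
$$

Here $\Psi$ is the probability that a fresh rule distinguishes the copies. It is a polynomial with $\Psi(0,0)=0$.

To first order only one source differs. The linear coefficients of $\Psi$ are thus the mean numbers of excitatory and inhibitory sources that decide the vote. These are $\partial_aF$ and $-\partial_bF$. Differentiating (4) shows that they equal $1+\chi$ and $\chi$. Equation (18) gives $\chi>0$, since $k=n+1<K$ has positive probability.

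The linearization at zero is

$$
\begin{pmatrix}\chi/\tau_E&\chi/\tau_E\\(1+\chi)/\tau_I&(\chi-1)/\tau_I\end{pmatrix}.
$$

Its off-diagonal entries are positive. It therefore has an eigenvalue $\lambda\ge\chi/\tau_E$ with a positive left eigenvector. The projection $z$ of $(y_E,y_I)$ on this eigenvector obeys $\dot z\ge\lambda z/2$ whenever $z$ is below a fixed positive level. This proves (a).

(b) Use the two-copy bound together with (23), applying Step 1 to each copy. This yields the stated equation. Its solution stays in $[y_0e^{-t/\tau_I},v/2]$, where $\psi$ is Lipschitz, so Gronwall's inequality gives convergence.

For $z=\tau_Ey_E+\tau_Iy_I$, the square-root behavior of $\psi$ gives $\dot z\ge c\sqrt z$ when $z$ is small. The time to reach a fixed level is thus bounded independently of $y_0$. ∎

### Proof of Theorem 3

Put $\Gamma=4^{1/\eta}$, and fix a state with $g|\delta|\ge\Gamma B$. By (11), each rule independently differs from $\mathbf 1\{\delta>0\}$ with probability at most $\Gamma^{-2}$. More than $\eta N$ rules differ with probability at most $2^N\Gamma^{-2\eta N}=8^{-N}$.

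There are $4^N$ states. Outside a set of wirings of probability $2^{-N}$, all states therefore satisfy

$$
g\delta\ge\Gamma B\;\Rightarrow\;\bar f\ge1-\eta,\qquad
g\delta\le-\Gamma B\;\Rightarrow\;\bar f\le\eta .
$$

Fix such a wiring, and let $z=(|\delta|-\Gamma B/g)_+$. Before time $T$, the second form of (15) shows that $\delta$ drifts toward zero at speed at least $\kappa\eta$ whenever $z>0$.

The jumps of $\delta$ have size $1/N$ and total rate at most $\Lambda N$. By Taylor's formula, the generator applied to $z^3$ is at most

$$
-3\kappa\eta z^2+\frac{3\Lambda}N\Big(z+\frac1N\Big)\le-2\kappa\eta z^2+\frac C{N^2}.
$$

Since $z(0)=0$, Dynkin's formula gives $\mathbb E\int_0^{t\wedge T}z^2\,ds\le Ct/N^2$. By Cauchy–Schwarz,

$$
\Big\|\int_0^{t\wedge T}|\delta|\,ds\Big\|\le\frac{\Gamma Bt}{g}+\frac{Ct}N .
$$

With (7), this proves (12).

A switch in population $A$ changes $M$ by $\tau_A/[N(\tau_E-\tau_I)]$ in absolute value, and $\mathbb ES_A\le Nt/\tau_A$. The mean square of $M$ is the expected sum of its squared jumps, which proves (13). ∎
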